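\documentclass[12pt,eqsecnum,tightenlines,aps,prd,nofootinbib,notitlepage]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\La}{{\cal L}}
\newcommand{\Lie}{\pounds}
\newcommand{\Tb}{T_{\underline b}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\BOX}[2]{\begin{center}\fbox{\parbox{146mm}{{\bf #1.} \it #2}}\end{center}}

\begin{document}

\title{Belinfante tensors for fields and branes without general covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Belinfante construction in curved spacetime does not need a
generally covariant Lagrangian. Near any point of an analytic background, and near a
generic point of a smooth one, a theory of fields or branes of arbitrary order has a
local symmetric energy-momentum tensor obeying the Noether identity of
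diffeomorphisms if and only if the local Killing vectors are Noether symmetries. The
tensor is given by Belinfante's formula plus a term built from the linearized
curvature. Next we prove that every field theory with these symmetries is locally the
truncation of a generally covariant one, unless the isotropy algebra contains a null
rotation and preserves a null direction. Its tensor can then be chosen covariant
under the isometries. The exception is real: on every curved plane wave we exhibit an
invariant theory of two scalars that has no covariant symmetric energy-momentum
tensor, of any order, even on shell. This gives a necessary and sufficient criterion
for type N backgrounds in all dimensions and for Einstein spaces in four. For
invariant particles and strings there is no exception.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the relation between the Killing symmetries of a
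classical theory on a fixed curved background and the existence of its
energy-momentum tensor. In flat spacetime two methods are available. Hilbert's
\cite{Hilbert} needs a generally covariant Lagrangian. Belinfante's \cite{Belinfante}
needs only Poincar\'e invariance. They agree on shell \cite{Rosenfeld}, and the
comparison has been extended to Lagrangians of any order \cite{IlinPaston}.

Pons \cite{Pons} carried Belinfante's formula over to curved backgrounds, for first
order Lagrangians with minimal coupling. He also showed that when a generally
covariant theory of fields or branes is truncated to a fixed metric, the Killing
vectors become rigid Noether symmetries. For fields, their currents are contractions
of the Belinfante tensor. Related treatments, some with higher derivatives and
non-minimal couplings, are \cite{GotayMarsden,IyerWald,Gamboa,Lompay}. In all of
them the Lagrangian is generally covariant from the outset, which is Hilbert's
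hypothesis and not Belinfante's. When the Lagrangian contains other fixed structures,
the tensor obtained by varying the metric is in general not conserved, although its
contraction with a common symmetry of all the fixed structures is \cite{Gratus}. This
failure is the origin of the no-go constraints on explicit breaking of diffeomorphisms
\cite{Kostelecky,Bluhm}.

Here we assume only that the Killing vectors are Noether symmetries, and ask three
questions. Is there a local, symmetric, covariantly conserved tensor that carries
their currents? Can it be chosen covariant under the isometries? Is the theory the
truncation of a generally covariant one? To our knowledge they have not been answered
for backgrounds of non-constant curvature. We find that the first answer is yes under
a mild regularity condition. The other two depend on the isotropy of the background.
They are yes on Kerr spacetime, for instance, and no on a plane wave.

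Several tools are borrowed. We use Killing transport \cite{Kostant,Geroch}, Nomizu's
theorem \cite{Nomizu}, and the reduction of the Killing operator to a flat
connection, which Khavkine \cite{Khavkine} applied to the gauge invariants of
linearized gravity. The use of the curvature to label points and frames goes back to
Cartan's equivalence method and to Komar \cite{Komar}. We combine it with a slice in
the manner of \cite{Luna}. Boost weights are familiar from algebraic classification
\cite{Coley}.

Section \ref{prel} fixes the notation and recalls a property of the Killing operator.
In section \ref{emt} we construct the tensor. In section \ref{undo} we recover a
generally covariant Lagrangian from the truncated one, and in section \ref{null} we
find the obstruction caused by null rotations. Branes are treated in section
\ref{branes}, and section \ref{concl} contains the conclusions. Two appendices supply
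the proofs concerning slices and boost weights.

\section{Preliminaries}
\label{prel}

\subsection{Theories on a fixed background}

The background is a smooth Lorentzian metric $g$ in dimension $d\geq3$, with the
conventions of \cite{WaldBook}. {\sl All statements are local}, in a small
neighbourhood of a point $x$, and Killing vectors are local Killing vectors. A local
function is a smooth function of the point, of the tensor fields $\phi^A$ and of
finitely many of their derivatives, defined for all values of the fields and their
derivatives. The Lagrangian $\La$ is any local density. It may depend explicitly on
the point, and nothing is assumed about it for metrics other than $g$. Its
Euler-Lagrange derivatives are $[\La]_A$. We write $\simeq$ for equality up to a
divergence and $\approx$ for equality on shell.

Variations are active. For a vector field $\epsilon$,
\beq
\delta_\epsilon\phi^A=\Lie_\epsilon\phi^A
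=\epsilon^\nu\nabla_\nu\phi^A+Q^{A\mu\nu}\nabla_\mu\epsilon_\nu\,,
\eeq
with $Q$ linear in the fields. A Killing vector $\xi$ is a Noether symmetry, with
local current $J^\mu$, when
\beq
[\La]_A\,\delta_\xi\phi^A+\pa_\mu J^\mu=0
\label{noether}
\eeq
identically. Two currents are {\sl equivalent} if they differ on shell by
$\pa_\nu U^{\mu\nu}$, with $U$ local and antisymmetric.

For a local tensor $F$ we put
\beq
\xi\cdot F:=\Lie_\xi F-\delta_\xi F\,,
\label{action}
\eeq
where $\delta_\xi$ varies only the fields. Thus $\xi\cdot F$ is the Lie derivative of
the fixed structures contained in $F$. We call $F$ {\sl covariant under} $\xi$ if
$\xi\cdot F=0$. A linear differential operator with local coefficients is covariant
if it commutes with the action (\ref{action}).

\subsection{Operators that vanish on Killing vectors}
\label{factor}

For arbitrary $\epsilon$ let $h=\Lie_\epsilon g$,
$\omega_{\mu\nu}=\nabla_{[\mu}\epsilon_{\nu]}$ and $\hat\epsilon=(\epsilon,\omega)$.
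The Killing transport equations with source are \cite{Khavkine}
\beq
\nabla_\mu\epsilon_\nu=\omega_{\mu\nu}+\tfrac12h_{\mu\nu}\,,\qquad
\nabla_\mu\omega_{\nu\rho}=-R_{\nu\rho\mu}{}^{\sigma}\epsilon_\sigma
+\nabla_{[\nu}h_{\rho]\mu}\,.
\label{transport}
\eeq
Collect the Riemann tensor and its first $r$ covariant derivatives in ${\cal R}$. By
the first equation, $\Lie_\epsilon{\cal R}$ is the sum of an algebraic linear function
$\Lambda(\hat\epsilon)$ and a term algebraic in $h$. But $\Lie_\epsilon{\cal R}$ is
also the linearization of ${\cal R}$ in the direction $h$. Hence
\beq
\Lambda(\hat\epsilon)={\cal D}(h)\,,
\label{LambdaD}
\eeq
where ${\cal D}$ is that linearization minus the algebraic term.

The elements of $\ker\Lambda$ at a point that survive for all $r$ are the Killing
generators there. The point $x$ is {\sl regular} if their dimension is constant near
$x$. Regular points form an open dense set, because this dimension is upper
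semicontinuous. We use Nomizu's theorem \cite{Nomizu}, valid in any signature
\cite{Lujan,Quiroga}: all points of an analytic metric are regular, and near a regular
point there are Killing vectors $\xi_I$ whose data $\hat\xi_I$ are a basis of the
Killing generators at each point.

Let $x$ be regular, and take $r$ so large that $\ker\Lambda$ has stabilized at $x$.
The rank of $\Lambda$ cannot drop near $x$, so there $\ker\Lambda$ is spanned by the
$\hat\xi_I$. Choosing a complement of this subbundle we get smooth pointwise linear
maps $b^I$ and $\Sigma$ with
\beq
\hat\epsilon=b^I(\hat\epsilon)\,\hat\xi_I+\Sigma\Lambda(\hat\epsilon)\,,\qquad
b^I(\hat\xi_J)=\delta^I_J\,.
\label{split}
\eeq

Now let $\Delta(\epsilon)$ be a linear differential operator with $\Delta(\xi_I)=0$.
Its coefficients may depend on further variables, such as the fields. Repeated use of
(\ref{transport}) brings it to the form $a(\hat\epsilon)+c(h)$, with $a$ algebraic.
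Then $a(\hat\xi_I)=0$, and (\ref{split}) and (\ref{LambdaD}) give
\beq
\Delta(\epsilon)=C(\Lie_\epsilon g)\,,\qquad C=c+a\,\Sigma\,{\cal D}\,.
\label{fact}
\eeq
This factorization is implicit in \cite{Khavkine}. We will need its explicit form.

\section{Energy-momentum tensors from Killing symmetries}
\label{emt}

\subsection{The Noether identity}

Given a symmetric local tensor density $T^{\mu\nu}$, define its Belinfante tensor as
in \cite{Pons},
\beq
\Tb^{\mu\nu}:=T^{\mu\nu}-[\La]_AQ^{A\mu\nu}\,.
\eeq
In a generally covariant theory the Hilbert tensor $-2\,\delta\La/\delta g_{\mu\nu}$
satisfies
\beq
\nabla_\mu\Tb^{\mu\nu}+[\La]_A\nabla^\nu\phi^A=0\,,
\label{NI}
\eeq
or equivalently, for all $\epsilon$,
\beq
[\La]_A\,\delta_\epsilon\phi^A-T^{\mu\nu}\nabla_\mu\epsilon_\nu
+\pa_\mu(\Tb^{\mu\nu}\epsilon_\nu)=0\,.
\label{NI2}
\eeq
For our $\La$ we regard (\ref{NI}) as an equation for $T$. If it has a solution, then
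(\ref{NI2}) shows that every Killing vector is a Noether symmetry. Let us prove the
converse near a regular point.

Let $J_I^\mu$ be Noether currents for the $\xi_I$. Choose local densities
$P^{\mu\nu}$ and $S^{\mu\nu\rho}=S^{\mu[\nu\rho]}$ such that
\beq
J^\mu(\epsilon):=P^{\mu\nu}\epsilon_\nu+S^{\mu\nu\rho}\omega_{\nu\rho}
\eeq
reduces to $J_I^\mu$ for $\epsilon=\xi_I$. One choice is always
$J^\mu(\epsilon)=b^I(\hat\epsilon)J_I^\mu$. By (\ref{noether}), the operator
\beq
\Delta(\epsilon):=[\La]_A\,\delta_\epsilon\phi^A+\pa_\mu J^\mu(\epsilon)
\eeq
vanishes on Killing vectors. Using (\ref{transport}) we find
\beq
\Delta(\epsilon)=a^\sigma\epsilon_\sigma+a^{\nu\rho}\omega_{\nu\rho}
+\tfrac12\big(P^{\mu\nu}+[\La]_AQ^{A\mu\nu}\big)h_{\mu\nu}
+S^{\mu\nu\rho}\nabla_\nu h_{\rho\mu}\,,
\eeq
with the force and torque densities
\begin{align}
a^\sigma&=\nabla_\mu P^{\mu\sigma}-S^{\mu\nu\rho}R_{\nu\rho\mu}{}^{\sigma}
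+[\La]_A\nabla^\sigma\phi^A\,,\nonumber\\
a^{\nu\rho}&=\nabla_\mu S^{\mu\nu\rho}+P^{[\nu\rho]}+[\La]_AQ^{A[\nu\rho]}\,.
\label{force}
\end{align}
By (\ref{fact}), $\Delta(\epsilon)=C(h)$. Integrating by parts, we write
$C(h)=\frac12T^{\mu\nu}h_{\mu\nu}+\pa_\mu K^\mu(h)$ for arbitrary symmetric $h$, where
\beq
T^{\mu\nu}=P^{(\mu\nu)}+[\La]_AQ^{A(\mu\nu)}
-\nabla_\rho\big(S^{\mu\rho\nu}+S^{\nu\rho\mu}\big)
+2\,\frac{\delta}{\delta h_{\mu\nu}}\Big(a\,\Sigma\,{\cal D}(h)\Big)\,.
\label{theT}
\eeq
We have thus obtained
\beq
[\La]_A\,\delta_\epsilon\phi^A-T^{\mu\nu}\nabla_\mu\epsilon_\nu
+\pa_\mu\big(J^\mu(\epsilon)-K^\mu(\Lie_\epsilon g)\big)=0\,.
\label{NI3}
\eeq
Integration with $\epsilon$ of compact support gives (\ref{NI}).

Subtracting (\ref{NI2}) from (\ref{NI3}), we see that
$J^\mu(\epsilon)-K^\mu(\Lie_\epsilon g)-\Tb^{\mu\nu}\epsilon_\nu$ is identically
conserved. A local current that is linear in an arbitrary field and identically
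conserved is the divergence of a local antisymmetric density \cite{WaldLemma}. Setting
$\epsilon=\xi_I$ we get $\Tb^{\mu\nu}\xi_{I\nu}=J_I^\mu+\pa_\nu U_I^{\mu\nu}$. In
summary:

\BOX{Theorem 1}{Near a regular point, a Lagrangian of any order admits a symmetric
local tensor satisfying the Noether identity (\ref{NI}) if and only if all Killing
vectors are Noether symmetries. One such tensor is (\ref{theT}). It is covariantly
conserved on shell, and $\Tb^{\mu\nu}\xi_\nu$ equals the Noether current of $\xi$, off
shell, up to the divergence of an antisymmetric density.}

Regularity cannot be omitted. Take $g=-dt^2+(1+e^{-1/t^2})^2d\vec x^{\,2}$ and
$\La=-\sqrt{-g}\,\big(\frac12(\nabla\varphi)^2+t\varphi^2\big)$. The scalar curvature
is a function of $t$ that is not constant on any interval. So all Killing vectors
preserve $t$ and are symmetries. Suppose (\ref{NI2}) held. Put $\epsilon=\pa_t$, take
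the Euler-Lagrange derivative with respect to $\varphi$, and set $t=0$. The first term
gives $2\varphi$. The second gives zero, because $\Lie_\epsilon g$ vanishes there to
all orders. This is a contradiction.

\subsection{Comparison with the minimally coupled case}

For the first order Lagrangians of \cite{Pons} we may take for $P^{\mu\nu}$ the
canonical tensor, and
$S^{\mu\nu\rho}=Q^{A[\nu\rho]}\,\pa\La/\pa\nabla_\mu\phi^A$. General covariance then
says that $\Delta(\epsilon)$ depends only on $h$ and $\nabla h$. These can be made to
vanish at a point for any value of $\hat\epsilon$, so $a=0$. The equation
$a^\sigma=0$ is the non-conservation law of the canonical tensor found in
\cite{Pons}, and the first three terms of (\ref{theT}) are Belinfante's formula.

Without general covariance there is a force and a torque. Killing invariance only
makes them annihilate the data $\hat\xi_I$. The last term of (\ref{theT}) shows that
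this is enough to absorb them in a local stress.

\subsection{An example}

Let $k$ be a null vector field invariant under all Killing vectors, and consider two
scalars with
\beq
\La=\sqrt{-g}\,\Big(-\tfrac12(\nabla\varphi)^2-\tfrac12(\nabla\chi)^2
+k_\mu j^\mu\Big)\,,\qquad j^\mu=\chi^2\nabla^\mu\varphi\,.
\label{model}
\eeq
Let $T_0^{\mu\nu}=-2\,\delta\La/\delta g_{\mu\nu}$ at fixed $k_\mu$. It obeys
$[\La]_A\delta_\epsilon\phi^A-\frac12T_0^{\mu\nu}h_{\mu\nu}
+\sqrt{-g}\,j^\mu\Lie_\epsilon k_\mu\simeq0$, and the last term spoils its
conservation.

Suppose that $R_{\mu\nu}=k_\mu k_\nu$, as in an electromagnetic plane wave. Choose a
vector field $n$ with $n^\mu k_\mu=1$. If $\dot R_{\mu\nu}(h)$ is the linearized Ricci
tensor, contraction of $\Lie_\epsilon R_{\mu\nu}=\dot R_{\mu\nu}(h)$ with $n$ gives
\beq
j^\mu\Lie_\epsilon k_\mu=s^{\mu\nu}\dot R_{\mu\nu}(h)\,,\qquad
s^{\mu\nu}=j^{(\mu}n^{\nu)}-\tfrac12\,k_\rho j^\rho\,n^\mu n^\nu\,.
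\eeq
After integration by parts we find a solution of (\ref{NI}),
\beq
T^{\mu\nu}=T_0^{\mu\nu}+\sqrt{-g}\,\Big(\Box s^{\mu\nu}
+g^{\mu\nu}\nabla_\alpha\nabla_\beta s^{\alpha\beta}
-2\nabla_\alpha\nabla^{(\mu}s^{\nu)\alpha}\Big)\,.
\label{Tmodel}
\eeq
The auxiliary vector $n$ breaks some of the isometries, as the map $\Sigma$ may do in
general. The next two sections examine when this can be avoided.

\section{Undoing the truncation}
\label{undo}

We say that $\La$ is a {\sl truncation} near $x$ if it has the same Euler-Lagrange
derivatives as $\tilde\La[g,\phi]$ for some generally covariant Lagrangian
$\tilde\La[g',\phi]$. By this we mean that $\tilde\La$ is smooth and of finite order,
is defined for all metrics $g'$ whose jets are close to those of $g$, and satisfies
$\delta_\epsilon\tilde\La=\pa_\mu(\epsilon^\mu\tilde\La)$ for all $\epsilon$ when both
$g'$ and $\phi$ are varied. Its Hilbert tensor at $g'=g$ then satisfies (\ref{NI}) and
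is covariant under all Killing vectors.

The {\sl isotropy algebra} $\fh_x$ consists of the Lorentz generators
$\nabla\xi(x)$ of the Killing vectors that vanish at $x$. A {\sl null rotation} is a
non-zero nilpotent Lorentz generator. It has the form $k\wedge m$, with $k$ null and
$m$ spacelike and orthogonal to $k$, and it fixes exactly one null direction. We call
a subalgebra of the Lorentz algebra {\sl of wave type} if it contains a null rotation
and preserves a null direction.

Assume that $x$ is regular, that $\fh_x$ is not of wave type, and that all Killing
vectors are Noether symmetries of $\La$.

First we make the Lagrangian strictly invariant. The action (\ref{action}) commutes
with the Euler-Lagrange operator, and (\ref{noether}) says that
$\xi\cdot\La\simeq0$. Hence $\xi\cdot[\La]_A=0$. The action also commutes with the
scaling $\phi\to t\phi$. Therefore the homotopy Lagrangian
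\beq
\int_0^1dt\;\phi^A\,[\La]_A(t\phi)\,,
\eeq
which has the same Euler-Lagrange derivatives as $\La$ \cite{Olver}, is covariant
under all Killing vectors. We replace $\La$ by it.

Next we trade the dependence on the point for a dependence on the curvature. Let $e$
be an orthonormal frame at some point. Let $v$ be the components in $e$ of the fields
and their symmetrized covariant derivatives, up to the order of $\La$. Then
\beq
\La=\sqrt{-g}\,f(e,v)\,,
\label{fev}
\eeq
where $f$ is invariant under simultaneous Lorentz transformations of $e$ and $v$.
Killing invariance says that, at fixed $v$, $f$ is constant along the lifts of the
Killing vectors to the frame bundle.

Let ${\cal R}(e)$ be the components of ${\cal R}$ in $e$. They lie in a finite
dimensional tensor representation $W$ of the Lorentz group. A tangent vector to the
frame bundle is a displacement together with a Lorentz generator, that is, a pair
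$\hat\epsilon$. With this identification the differential of $e\mapsto{\cal R}(e)$ is
$\Lambda$. By section \ref{factor} it has constant rank, and its kernel is spanned by
the lifted Killing vectors. Fix a frame $e_0$ at $x$. By the constant rank theorem, a
neighbourhood of $e_0$ is mapped onto a submanifold ${\cal M}\subset W$ by a submersion
with connected fibres. Since $f$ is constant on these fibres,
\beq
f(e,v)=\bar f({\cal R}(e),v)\,,
\eeq
with $\bar f$ smooth. The Lorentz generators are tangent to ${\cal M}$ and annihilate
$\bar f$.

The curvature of a nearby metric need not lie in ${\cal M}$, so $\bar f$ must be
extended. The stabilizer of $w_0={\cal R}(e_0)$ in the Lorentz algebra is $\fh_x$.
Because it is not of wave type, appendix \ref{slice} provides a smooth map $\pi$ from a
neighbourhood of $w_0$ in $W$ to ${\cal M}$, which is the identity on ${\cal M}$ and
commutes with infinitesimal Lorentz transformations. For $g'$ near $g$, obtain an
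orthonormal frame field $e'$ by Gram-Schmidt from a fixed frame field through $e_0$,
and define
\beq
\tilde\La[g',\phi]:=\sqrt{-g'}\;\bar f\big(\pi({\cal R}'),\,v'\big)\,,
\label{cov}
\eeq
where ${\cal R}'$ and $v'$ are computed with $g'$ and $e'$. Under $\delta_\epsilon$
these components vary as scalars, up to a common infinitesimal Lorentz transformation.
That transformation leaves $\bar f(\pi({\cal R}'),v')$ unchanged. Hence $\tilde\La$ is
a scalar density, and it reduces to $\La$ for $g'=g$. Together with Theorem 1 we have:

\BOX{Theorem 2}{Let $x$ be a regular point whose isotropy algebra is not of wave
type. For a Lagrangian of any order, the following are equivalent near $x$:
(i) all Killing vectors are Noether symmetries;
(ii) there is a symmetric local tensor that satisfies (\ref{NI}) and is covariant under
all Killing vectors;
(iii) the Lagrangian is the truncation of a generally covariant one.}

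The implication from (iii) to (i) is that of \cite{Pons}. We have not assumed that the
orbits of the isometries have constant dimension, so rotation axes and bifurcation
surfaces are allowed.

In four dimensions a null rotation can fix a non-zero Weyl tensor only if all its
principal null directions coincide. Theorem 2 therefore covers all regular points of
Petrov types I, II, D and III, and in particular all of Kerr spacetime. It also covers
analytic Robertson-Walker metrics, whose isotropy preserves no null direction.

\section{Backgrounds with null rotations}
\label{null}

\subsection{Type N backgrounds}

We call the background {\sl of type N} near $x$ if
\beq
R_{\mu\nu\rho\sigma}=\lambda\,(g_{\mu\rho}g_{\nu\sigma}-g_{\mu\sigma}g_{\nu\rho})
+N_{\mu\nu\rho\sigma}\,,\qquad
k^\mu N_{\mu\nu\rho\sigma}=0=k_{[\alpha}N_{\mu\nu]\rho\sigma}\,,
\label{typeN}
\eeq
with $\lambda$ constant, $N\neq0$ and $k$ a non-zero null vector. In a null frame with
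unit spacelike vectors $m^i$ this means $N=s_{ij}(k\wedge m^i)\otimes(k\wedge m^j)$,
and so
\beq
N_{\mu\alpha\nu\beta}\,N_\rho{}^\alpha{}_\sigma{}^\beta
=(s_{ij}s_{ij})\,k_\mu k_\nu k_\rho k_\sigma\,.
\label{square}
\eeq
We normalize $k$ by $s_{ij}s_{ij}=1$. It is then smooth and determined up to sign by
the curvature. Hence all Killing vectors preserve $k$ and are Noether symmetries of
(\ref{model}).

Four dimensional Einstein spaces of Petrov type N are of this kind. So are the plane
waves
\beq
g=2\,du\,dv+H_{ij}(u)x^ix^j\,du^2+dx^idx^i
\eeq
wherever $H\neq0$. A plane wave has the Killing vectors
$f^i(u)\pa_i-(\dot f_ix^i-c)\pa_v$, with $\ddot f=Hf$ and $c$ constant. Given a point,
choose $f=0$, $\dot f\neq0$ and $c=\dot f_ix^i$ there. The Killing vector then vanishes
at the point, and its derivative is a null rotation.

From now on the background is of type N, and $X$ is a Killing vector that vanishes at
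$x$ and acts there as a null rotation. Suppose that the theory (\ref{model}) has a
local tensor density $T^{\mu\nu}$ such that
\begin{itemize}
\item[(a)] on shell it is symmetric, covariantly conserved and covariant under $X$;
\item[(b)] $T^{\mu\nu}X_\nu$ is equivalent to the Noether current of $X$.
\end{itemize}
We do not assume (\ref{NI}). We will reach a contradiction. In the proof,
``covariant'' means covariant under $X$.

\subsection{From the tensor to a linearized equation}

Write $\Phi=(\varphi,\chi)$. The Euler-Lagrange derivatives are $\sqrt{-g}\,E$, with
\beq
E=\Box\Phi+I[k]\,,\qquad
I[k]=\big(-\nabla_\mu(\chi^2k^\mu),\ 2\chi\,k^\mu\pa_\mu\varphi\big)\,.
\eeq
Let $z$ denote $\Phi$ and the trace-free parts of its symmetrized covariant
derivatives. Let $E_J$ denote $E$ and its symmetrized covariant derivatives. The trace
of a derivative of $\Phi$ is an $E_J$ plus terms of lower order. So $(z,E_J)$ are
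coordinates on the jets of $\Phi$, and the shell is $E_J=0$. The flow of $X$ acts
linearly and separately on $z$ and on $E_J$.

Replace $T$ by its value at $E_J=0$. This preserves (a) and (b), and makes $T$
symmetric and covariant off shell. Since $F^\nu=\nabla_\mu T^{\mu\nu}$ vanishes on
shell,
\beq
F^\nu=\sum_JE_J\int_0^1dt\;\frac{\pa F^\nu}{\pa E_J}(z,tE)\,,
\eeq
and the coefficients of the $E_J$ are covariant. Contract with $\epsilon_\nu$ and
integrate by parts. This defines a covariant operator $\Psi(\epsilon)$ such that
$\epsilon_\nu F^\nu=-\sqrt{-g}\,E\cdot\Psi(\epsilon)$, up to the divergence of a
current that vanishes on shell. Hence
\beq
\sqrt{-g}\,E\cdot\Psi(\epsilon)\simeq\tfrac12T^{\mu\nu}\Lie_\epsilon g_{\mu\nu}\,.
\label{weakNI}
\eeq

In particular $\Psi(X)$ is the characteristic of the current $T^{\mu\nu}X_\nu$. For a
normal, totally nondegenerate system, equivalent conservation laws have characteristics
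that agree on shell (\cite{Olver}, Theorem 4.26). A semilinear wave system meets these
hypotheses, since it is in Kovalevskaya form and its Cauchy problem is locally
solvable. So (b) gives
\beq
Z(X)\approx0\,,\qquad\text{where}\quad
Z(\epsilon):=\Psi(\epsilon)-\Lie_\epsilon\Phi\,.
\label{ZX}
\eeq
The operator $Z$ is covariant, that is, $X\cdot Z(\epsilon)=Z([X,\epsilon])$.

Let $D$ be the linearization of $E$ with respect to $\Phi$. It is covariant and
formally self-adjoint. The Euler-Lagrange derivative of (\ref{weakNI}) shows that
$D\Psi(\epsilon)$ is, on shell, a covariant operator applied to $\Lie_\epsilon g$. On
the other hand, $E$ is built naturally from $\Phi$, $k$ and $g$. With $\dot E$ its
linearization in the metric,
\beq
D(\Lie_\epsilon\Phi)+I[\Lie_\epsilon k]+\dot E(\Lie_\epsilon g)
=\Lie_\epsilon E\approx0\,.
\eeq
Subtracting, we obtain a covariant operator $M$ such that, for all $\epsilon$,
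\beq
D\,Z(\epsilon)-I[\Lie_\epsilon k]\approx M(\Lie_\epsilon g)\,.
\label{key}
\eeq

\subsection{The obstruction}

Choose normal coordinates $y$ at $x$ in which $g(x)=2\,dy^+dy^-+dy^idy^i$ and $X$ is
the first of the vector fields
\beq
X=y^+\pa_1-y^1\pa_-\,,\qquad Y=y^1\pa_+-y^-\pa_1\,,\qquad B=y^+\pa_+-y^-\pa_-\,.
\label{triple}
\eeq
They satisfy $[B,X]=X$, $[B,Y]=-Y$ and $[X,Y]=B$. Notice that $Y$ and the boost $B$
are not Killing vectors. Refer the variables $z$ to the frame obtained by radial
parallel transport from $x$.

We expand all on shell local functions in Taylor series about $y=0$, $z=0$. The
algebra (\ref{triple}) acts linearly on $(y,z)$, and so on these series. For $X$ this
action coincides with (\ref{action}). The eigenvalues of $B$ will be called
{\sl weights}, and a subscript $w$ denotes the component of weight $w$. Appendix
\ref{weights} proves three facts.
\begin{itemize}
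\item[(W1)] A series annihilated by $X$ has weights $\geq0$. It lies in the image of
$X$ if and only if its weights are $\geq1$, and in the image of $X^3$ if and only if
its weights are $\geq2$.
\item[(W2)] The vector $k$ has weights $\geq1$, and $k_1(0)\neq0$.
\item[(W3)] The radial frame and the metric have only weights $0$ and $\geq2$.
\end{itemize}

Put $\epsilon=B$ in (\ref{key}). The series $\Lie_Bg=\sum_ww\,g_w$ is annihilated by
$X$, and by (W3) its weights are $\geq2$. By (W1) it equals $\Lie_X^3h$ for a formal
symmetric tensor $h$. Since $M$ is covariant, $M(\Lie_Bg)$ is annihilated by $X$ and
lies in the image of $X^3$. So the right side of (\ref{key}) has no component of
weight one.

On the left side, covariance and (\ref{ZX}) give
\beq
X\cdot Z(B)=-Z(X)\approx0\,,\qquad Z(B)=X\cdot Z(Y)\,.
\eeq
By (W1), $Z(B)$ has weights $\geq1$. Call $Z_1$ its component of weight one.

The operator $D$ acts on series in $(y,z)$ through total derivatives, with the traces
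eliminated by the field equations. Its coefficients are Lorentz covariant polynomials
in the Taylor coefficients of the frame and of $k$. These have non-negative weights, so
$D$ never lowers the weight. The part of $D$ that preserves the weight is found by
keeping only the weight zero components of the frame and of $k$. By (W2) this sets $k$
to zero. That part is therefore the total wave operator $\bar\Box$ of the metric
$\bar g=g_0$, acting on the {\sl free} shell $\bar\Box\Phi=0$. The $\chi$ component of
(\ref{key}), at weight one, now reads
\beq
\bar\Box Z_1^{\chi}=2\chi\,k_1^\mu\pa_\mu\varphi\qquad\text{on the free shell}.
\label{absurd}
\eeq

This equation has no solution of finite order. The operator $\bar\Box$ preserves the
degree in each field, so it suffices to look at the part of $Z_1^\chi$ that is bilinear
in $\varphi$ and $\chi$. That part is not zero, because $k_1(0)\neq0$. Let $n\geq0$ be
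its highest total number of derivatives. Replacing derivatives of $\varphi$ and $\chi$
by momenta $p$ and $q$, its terms of order $n$ give a non-zero symbol $\sigma(y;p,q)$.
This is a series in $y$ with coefficients in the ring ${\mathbb R}[p,q]/(p^2,q^2)$.

The terms of order $n+2$ on the left of (\ref{absurd}) have the symbol
$2(p\cdot q)\,\sigma$. For $d\geq3$ the ring has no zero divisors, since its
complexification is the coordinate ring of a product of two irreducible cones. Also
$p\cdot q\neq0$ in it. So the left side has order $n+2\geq2$, while the right side has
order one. This is the contradiction. The Hilbert tensor of a truncation satisfies (a)
and (b), so we conclude:

\BOX{Theorem 3}{Let the background be of type N near $x$, with a null rotation $X$ in
its isotropy algebra. All Killing vectors are Noether symmetries of the theory
(\ref{model}). Yet no local tensor of any order is, on shell, symmetric, conserved and
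covariant under $X$ while reproducing the Noether current of $X$. In particular this
theory is not the truncation of a generally covariant one. This applies at every point
where a plane wave is curved.}

Thus no improvement can cure the lack of covariance of (\ref{Tmodel}).

\subsection{A necessary and sufficient criterion}

On a type N background the isotropy algebra fixes $k$. It is therefore of wave type
exactly when it contains a null rotation, and Theorems 2 and 3 cover all regular
points.

Consider next a four dimensional Einstein space whose Petrov type is constant near $x$.
If the Weyl tensor vanishes, the curvature is constant and $\fh_x$ is the whole Lorentz
algebra, which is not of wave type. Types I, II, D and III were dealt with after
Theorem 2. In type N the stabilizer of the Weyl tensor consists of null rotations and
zero. Hence:

\BOX{Theorem 4}{Let $x$ be a regular point of a type N background, or of a four
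dimensional Einstein space of locally constant Petrov type. Consider the field
theories for which all Killing vectors are Noether symmetries. The following are
equivalent near $x$:
(i) all of them are truncations;
(ii) all of them have a symmetric conserved local tensor that is covariant under the
Killing vectors and reproduces their Noether currents;
(iii) $\fh_x$ is not of wave type.
For these Einstein spaces, (iii) fails exactly when the Petrov type is N and some
non-zero Killing vector vanishes at $x$.}

\section{Extended objects}
\label{branes}

\subsection{The tensor of a brane}

Let $x^\mu(\sigma)$ describe a $p$-brane, properly embedded in a neighbourhood of a
regular point. Let $\La$ depend on the embedding and on finitely many of its
derivatives, with Euler-Lagrange derivatives $[\La]_\mu$. Here $\La$ need only be
defined on an open set of jets, such as the timelike ones. The active variation is
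$\delta_\epsilon x^\mu=-\epsilon^\mu$. Suppose that the Killing vectors are Noether
symmetries, so that $-[\La]_\mu\xi_I^\mu+\pa_aJ_I^a=0$. Wess-Zumino terms are allowed.

At each jet of the embedding, the expression
\beq
\Delta(\epsilon)=-[\La]_\mu\epsilon^\mu+\pa_a\big(b^I(\hat\epsilon)J_I^a\big)
\eeq
is linear in the derivatives of $\epsilon$ at $x(\sigma)$ and vanishes on Killing
vectors. By (\ref{fact}) it equals $C(\Lie_\epsilon g)$. Define a distribution by
\beq
\int d^dx\;T^{\mu\nu}h_{\mu\nu}:=2\int d^{p+1}\sigma\;C(h)\,.
\label{Tbrane}
\eeq
It is symmetric, and it is a finite sum of multipoles on the world volume, with local
coefficients. Integrating $\Delta(\epsilon)$ for $\epsilon$ of compact support we get
\beq
\nabla_\mu T^\mu{}_\nu=\int d^{p+1}\sigma\;[\La]_\nu\,\delta^d(x-x(\sigma))\,.
\label{NIbrane}
\eeq
Thus the equations of motion are equivalent to the conservation of $T$. Testing
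(\ref{NIbrane}) with $\psi\,\xi_I$, for a function $\psi$ of compact support, gives
\beq
\int d^dx\;T^{\mu\nu}\xi_{I\nu}\,\pa_\mu\psi
=\int d^{p+1}\sigma\;J_I^a\,\pa_a\psi\,.
\label{flux}
\eeq
So $T^{\mu\nu}\xi_{I\nu}$ and the world volume current differ by an identically
conserved distribution. For the Nambu-Goto brane the current is the projected Killing
vector found in \cite{Pons}.

Conversely, suppose that a tensor of the form (\ref{Tbrane}) satisfies
(\ref{NIbrane}) for all embeddings. Then
$[\La]_\mu\epsilon^\mu+C(\Lie_\epsilon g)$ has vanishing integral for $\epsilon$ of
compact support, and hence vanishing Euler-Lagrange derivatives. Take
$\epsilon=\psi\xi$, with $\xi$ Killing and $\psi=1$ near the point considered. It
follows that $[\La]_\mu\xi^\mu$ is locally a divergence, so $\xi$ is a Noether
symmetry.

\subsection{Coupling to a dynamical background}

Assume now that the brane is timelike and that $\La$ is strictly invariant under the
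Killing vectors. Fix a timelike $(p+1)$-plane $\Pi$ at $x$. We repeat section
\ref{undo} with frames $e$ whose first $p+1$ vectors are tangent to the brane.

For $v$ we take the $\sigma$-derivatives of the embedding in the normal coordinates
defined by $e$ at $x(\sigma)$. Then $\La=f(e,v)$, as in (\ref{fev}). The function $f$ is
constant along the lifted Killing vectors and invariant under
$G=SO(1,p)\times SO(d-p-1)$. As before $f=\bar f({\cal R}(e),v)$.

Now $\pi$ only has to commute with $G$. The relevant stabilizer is the subalgebra
$\fh_\Pi\subset\fh_x$ that preserves $\Pi$. If it is not of wave type, appendix
\ref{slice} applies. Then $\bar f(\pi({\cal R}'),v')$, computed with a metric $g'$ and an
adapted frame, extends $\La$ and is invariant under target space diffeomorphisms. World
volume reparametrizations act on $v'$ alone, so reparametrization covariance is
inherited from $\La$. For $p\leq1$ the group $G$ contains no null rotations, and the
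condition on $\fh_\Pi$ is automatic. Therefore:

\BOX{Theorem 5}{Near a regular point, a brane Lagrangian of any order has a local
symmetric tensor satisfying (\ref{NIbrane}) if and only if all Killing vectors are
Noether symmetries. If it is strictly invariant, then near any timelike plane $\Pi$
with $\fh_\Pi$ not of wave type it is the truncation of a Lagrangian invariant under
target space diffeomorphisms. For particles and strings this holds near every timelike
plane.}

\section{Conclusions}
\label{concl}

General covariance was used in \cite{Pons} to derive both the Belinfante tensor and
the Killing symmetries of a truncated theory. We have shown that, on a regular
background, the Killing symmetries alone are necessary and sufficient for the tensor
and its Noether identity, for fields and branes of any order. Away from isotropy of
wave type they also imply that a field theory comes from a generally covariant one.

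On plane waves the conclusions separate. A symmetric conserved tensor exists near
regular points, but there are invariant theories for which every such tensor carrying
the Noether currents breaks an isometry, and which admit no generally covariant
extension. The cause is that the curvature determines the null vector $k$, of boost
weight one, only through components of weight at least two.

Our results are local, and we make no claim about positivity of the energy or about
invariance of the tensors under internal gauge symmetries. Isotropy of wave type on
backgrounds outside the classes of Theorem 4 is not decided here.

\appendix

\section{An equivariant retraction}
\label{slice}

Let $G$ be the Lorentz group or the subgroup used in section \ref{branes}, with Lie
algebra $\fg$. Let $W$ be a finite sum of tensor representations, and
${\cal M}\subset W$ a submanifold through $w_0$ to which $\fg$ is tangent. Let $H$ be the
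stabilizer of $w_0$ in $G$, and assume that its Lie algebra $\fh$ is not of wave type.

We first show that $\fh$ acts completely reducibly on $W$. The group $H$ is algebraic.
Suppose that the Lie algebra ${\mathfrak u}$ of its unipotent radical is not zero. Its
non-zero elements are null rotations. A non-zero central element of ${\mathfrak u}$
fixes exactly one null direction, which is then the only one preserved by all of
${\mathfrak u}$. Since ${\mathfrak u}$ is an ideal, $\fh$ preserves this direction and
is of wave type, against the hypothesis. So $H$ is reductive, and its tensor
representations are completely reducible.

We may therefore choose $\fh$-invariant subspaces $S_1$, $S_2$ with
\beq
T_{w_0}{\cal M}=\fg w_0\oplus S_1\,,\qquad W=\fg w_0\oplus S_1\oplus S_2\,.
\eeq
Let ${\mathfrak m}$ be a complement of $\fh$ in $\fg$. By the inverse function theorem,
every $w$ near $w_0$ is uniquely $e^m(w_0+s_1+s_2)$, with small $m\in{\mathfrak m}$ and
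$s_i\in S_i$.

The slice $w_0+S_1+S_2$ is transversal to ${\cal M}$, and the intersection has tangent
space $S_1$ at $w_0$. So the intersection is locally a graph $s_2=\gamma(s_1)$. Both
${\cal M}$ and the slice are locally invariant under $H$, so $\gamma$ commutes with the
elements of $H$ near the identity. Define
\beq
\pi\big(e^m(w_0+s_1+s_2)\big):=e^m\big(w_0+s_1+\gamma(s_1)\big)\,.
\eeq
Since $\fg$ is tangent to ${\cal M}$, this map takes values in ${\cal M}$ and is the
identity on it. For $a\in G$ near the identity write $a\,e^m=e^{m'}b$, with
$m'\in{\mathfrak m}$ and $b\in H$. Then $aw=e^{m'}(w_0+bs_1+bs_2)$, and so
\beq
\pi(aw)=e^{m'}\big(w_0+bs_1+b\gamma(s_1)\big)=a\,\pi(w)\,.
\eeq

\section{Boost weights in normal coordinates}
\label{weights}

We prove (W1)--(W3). The flow of $X$ is linear in $y$, and it rotates the radial frame
by the same constant Lorentz matrix. So $X$ acts in the same way on coordinate
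components and on frame components. It annihilates the series of the frame, of $g$, of
$N$ and of $k$.

\subsection{Invariant series}

Each homogeneous Taylor coefficient lies in a finite dimensional tensor
representation. Under the algebra (\ref{triple}), which is $\mathfrak{so}(1,2)$, this
is a sum of irreducible representations of {\sl integer} spin $j$. In each of them the
kernel of $X$ is the line of weight $j$. This line is in the image of $X^n$ exactly
when $2j\geq n$. The cases $n=1$ and $n=3$ give (W1).

\subsection{The null vector}

Use frame components, in which the metric is the constant matrix $\eta$. By (W1),
$k=k_0+k_1+\cdots$, and $k_0$ is invariant under all of $\mathfrak{so}(1,2)$. The weight
zero part of $\eta(k,k)=0$ is $\eta(k_0,k_0)=0$.

Suppose $k_0\neq0$, and let $\kappa(y)$ be its homogeneous part of lowest degree. It is
an equivariant polynomial map with $\eta(\kappa,\kappa)=0$. If the projection of $y$ to
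the $(y^+,y^-,y^1)$ space is spacelike, then $y$ is fixed by a one-parameter group of
boosts in $SO(1,2)$. So is $\kappa(y)$. The fixed space of a boost is spacelike, and
hence $\kappa(y)=0$. Such $y$ form an open set, so $\kappa=0$, a contradiction.
Therefore $k_0=0$.

Finally, $k(x)$ is a null vector fixed by $X$. It is thus a non-zero multiple of
$\pa_-$, which has weight one. The frame has non-negative weights and is the identity
at $x$, so the same conclusions hold in coordinate components. This proves (W2).

\subsection{The curvature and the metric}

Let $N_w$ be the non-zero component of lowest weight of $N$, in frame components. The
lowest weight parts of $\eta(k,k)=0$ and of (\ref{typeN}) show that $k_1$ is null, and
that $(k_1,N_w)$ satisfies the same algebraic conditions as $(k,N)$. Since
$k_1(0)\neq0$, Gram-Schmidt completes $k_1$ to a null frame of real power series. In it
$N_w=s'_{ij}(k_1\wedge m^i)\otimes(k_1\wedge m^j)$, with $s'\neq0$.

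A sum of squares of real power series vanishes only if each of them does. Hence the
left side of (\ref{square}) has lowest weight exactly $2w$. With our normalization the
right side has lowest weight $4$. So $w=2$, and the frame components of the Riemann
tensor have only weights $0$ and $\geq2$.

Let $\theta^a$ be the radial coframe, $\varpi^a{}_b$ its connection form, and
$\varrho=y^\mu\pa_\mu$. Contracting the structure equations with $\varrho$ gives
\beq
\Lie_\varrho\theta^a=dy^a+\varpi^a{}_b\,y^b\,,\qquad
\Lie_\varrho\varpi^a{}_b=R^a{}_{bcd}\,y^c\,\theta^d\,.
\eeq
The operator $\Lie_\varrho$ multiplies a one-form with coefficients of degree $n$ by
$n+1$. These equations therefore determine the Taylor coefficients of $\theta^a$
recursively, as Lorentz covariant polynomials in those of $R^a{}_{bcd}$. Weights add
under products, and the set $\{0,2,3,\dots\}$ is closed under addition. So the coframe,
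its inverse and $g=\eta_{ab}\theta^a\theta^b$ have weights in this set. This proves
(W3).

\begin{thebibliography}{99}

\bibitem{Hilbert} D.~Hilbert, ``Die Grundlagen der Physik,''
Nachr.\ Ges.\ Wiss.\ G\"ottingen (1915) 395.

\bibitem{Belinfante} F.~J.~Belinfante, ``On the spin angular momentum of mesons,''
Physica {\bf 6} (1939) 887.

\bibitem{Rosenfeld} L.~Rosenfeld, ``Sur le tenseur d'impulsion-\'energie,''
M\'em.\ Acad.\ Roy.\ Belg.\ Sci.\ {\bf 18} (1940) 1.

\bibitem{IlinPaston} R.~V.~Ilin and S.~A.~Paston, ``Exact relation between canonical
and metric energy-momentum tensors for higher derivative tensor field theories,''
arXiv:1807.04671.

\bibitem{Pons} J.~M.~Pons, ``Noether symmetries for fields and branes in backgrounds
with Killing vectors,'' arXiv:1708.09620.

\bibitem{GotayMarsden} M.~J.~Gotay and J.~E.~Marsden, ``Stress-energy-momentum tensors
and the Belinfante-Rosenfeld formula,'' Contemp.\ Math.\ {\bf 132} (1992) 367.

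\bibitem{IyerWald} V.~Iyer and R.~M.~Wald, ``Some properties of Noether charge and a
proposal for dynamical black hole entropy,'' Phys.\ Rev.\ D {\bf 50} (1994) 846.

\bibitem{Gamboa} R.~E.~Gamboa Sarav\'{\i}, ``On the energy-momentum tensor,''
arXiv:math-ph/0306020.

\bibitem{Lompay} R.~R.~Lompay, ``On the energy-momentum and spin tensors in the
Riemann-Cartan space,'' arXiv:1401.2549.

\bibitem{Gratus} J.~Gratus, Y.~N.~Obukhov and R.~W.~Tucker, ``Conservation laws and
stress-energy-momentum tensors for systems with background fields,'' arXiv:1206.6704.

\bibitem{Kostelecky} V.~A.~Kosteleck\'y, ``Gravity, Lorentz violation, and the
standard model,'' Phys.\ Rev.\ D {\bf 69} (2004) 105009.

\bibitem{Bluhm} R.~Bluhm, ``Explicit versus spontaneous diffeomorphism breaking in
gravity,'' arXiv:1401.4515.

\bibitem{Kostant} B.~Kostant, ``Holonomy and the Lie algebra of infinitesimal motions
of a Riemannian manifold,'' Trans.\ Amer.\ Math.\ Soc.\ {\bf 80} (1955) 528.

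\bibitem{Geroch} R.~Geroch, ``Limits of spacetimes,''
Commun.\ Math.\ Phys.\ {\bf 13} (1969) 180.

\bibitem{Nomizu} K.~Nomizu, ``On local and global existence of Killing vector
fields,'' Ann.\ Math.\ {\bf 72} (1960) 105.

\bibitem{Khavkine} I.~Khavkine, ``Compatibility complexes of overdetermined PDEs of
finite type, with applications to the Killing equation,'' arXiv:1805.03751.

\bibitem{Komar} A.~Komar, ``Construction of a complete set of independent observables
in the general theory of relativity,'' Phys.\ Rev.\ {\bf 111} (1958) 1182.

\bibitem{Luna} D.~Luna, ``Slices \'etales,''
M\'em.\ Soc.\ Math.\ France {\bf 33} (1973) 81.

\bibitem{Coley} A.~Coley, R.~Milson, V.~Pravda and A.~Pravdov\'a, ``Classification of
the Weyl tensor in higher dimensions,'' Class.\ Quant.\ Grav.\ {\bf 21} (2004) L35.

\bibitem{WaldBook} R.~M.~Wald, {\sl General Relativity},
University of Chicago Press (1984).

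\bibitem{Lujan} I.~Luj\'an, ``Reductive locally homogeneous pseudo-Riemannian
manifolds and Ambrose-Singer connections,'' arXiv:1405.0826.

\bibitem{Quiroga} R.~Quiroga-Barranco, ``Local and global rigidity for isometric
actions of simple Lie groups on pseudo-Riemannian manifolds,'' arXiv:2001.01688.

\bibitem{WaldLemma} R.~M.~Wald, ``On identically closed forms locally constructed from
a field,'' J.\ Math.\ Phys.\ {\bf 31} (1990) 2378.

\bibitem{Olver} P.~J.~Olver, {\sl Applications of Lie Groups to Differential
Equations}, 2nd ed., Springer (1993).

\end{thebibliography}
\end{document}
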